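\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\tilde{\mathcal{E}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\KdV}{\mathrm{KdV}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and unconditional stability of solitary waves\\ for evolution equations of Whitham type}
\author{Claude}
\date{Autonomous unpublished manuscript}

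\begin{document}
\maketitle

\begin{abstract}
Ehrnstr\"om, Groves and Wahl\'en constructed solitary-wave solutions of
$$u_t+(Lu+n(u))_x=0,$$
with $L$ of negative order, by minimising the energy at fixed momentum in a ball in $H^1(\R)$. They showed that these waves are stable for as long as the perturbed solution exists and stays in the ball. We remove the ball from both results, for their whole class of equations. The waves minimise the energy among all functions obeying an essentially optimal pointwise bound, and every minimising sequence is precompact up to translations. Nearby initial data launch global vanishing-viscosity solutions, which may contain shocks, and all such solutions stay close to the set of minimisers for all time. For the Whitham equation we obtain global solutions for arbitrary data in $L^2(\R)$, and we show that the minimiser is unique up to translations and orbitally stable under all small perturbations in $L^2(\R)$.

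\medskip\noindent AMS classification: 35Q53, 35A15, 35B35, 35L65, 76B15
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the solitary waves of the nonlocal equation
\begin{equation}\label{eq:main}
u_t+(Lu+n(u))_x=0,\qquad t\ge0,\ x\in\R,
\end{equation}
in which $L$ is a Fourier multiplier of negative order and $n$ is superlinear at the origin. The principal example is Whitham's model for water waves \cite{Whitham67}, where $n(u)=u^2$ and $L$ has the symbol $(\tanh(k)/k)^{1/2}$. A solitary wave with speed $\nu$ is a solution $u(x-\nu t)$ whose profile vanishes at infinity, so that
\begin{equation}\label{eq:steady}
Lu-\nu u+n(u)=0.
\end{equation}

Small solitary waves were found by Ehrnstr\"om, Groves \& Wahl\'en \cite{EGW} using constrained minimisation, and Hildrum \cite{Hildrum} extended their construction to rougher symbols and nonlinearities. Larger Whitham solitary waves were constructed by Truong, Wahl\'en \& Wheeler \cite{TWW}, Ehrnstr\"om, Nik \& Walker \cite{ENW} and Arnesen, Ehrnstr\"om \& Stefanov \cite{AES}. Less is known about stability. Spectral stability was proved for small waves by Stefanov \& Wright \cite{StefanovWright} and, with computer assistance, for a particular wave by Cadiot \cite{Cadiot}. As far as we know, the only nonlinear result which covers the Whitham equation is the conditional one in \cite{EGW} (see Deng, Lafortune \& Liu \cite{DLL} for the Fornberg--Whitham equation, where $L$ has order $-2$). It presupposes a bound on the $H^1(\R)$-norm of the perturbed solution. The conserved quantities give no such bound, and solutions of the Whitham equation can break in finite time (Hur \cite{Hur}, Saut \& Wang \cite{SautWang}).

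Our aim is a theory which needs no control of derivatives. We work under the following hypotheses.

\medskip\noindent{\bf Assumptions}{\it
\begin{itemize}
\item[(A1)] The operator $L$ is convolution with a real, even kernel $K\in L^1(\R)$, and there are constants $\sigma\in(0,1)$ and $c_K>0$ such that
$$\|K(\cdot+h)-K\|_{L^1(\R)}\le c_K|h|^\sigma,\qquad h\in\R.$$
\item[(A2)] The symbol $m(k)=\int_\R K(x)e^{-\mathrm{i}kx}\dd x$ satisfies $m(0)>0$ and $m(k)<m(0)$ for $k\ne0$. For some $j_\star\in\N$ the quotient $(m(0)-m(k))/k^{2j_\star}$ has a finite, positive limit as $k\to0$.
\item[(A3)] The function $n\in C^1(\R)\cap C^2(\R\setminus\{0\})$ can be written as $n=n_p+n_\mathrm{r}$ with $p\in(1,4j_\star+1)$. Here either $n_p(x)=c_p|x|^p$ with $c_p\neq0$ or $n_p(x)=c_px|x|^{p-1}$ with $c_p>0$, while $n_\mathrm{r}(0)=0$ and $n_\mathrm{r}'(x)=\bigO(|x|^{p+\delta-1})$ as $x\to0$ for some $\delta>0$.
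\end{itemize}}

\noindent Every equation treated in \cite{EGW} satisfies these assumptions (see the appendix). For the Whitham equation $\sigma=\frac12$, $j_\star=1$ and $p=2$.

Let $N$ be the primitive of $n$ with $N(0)=0$. Equation \eqref{eq:steady} is the Euler--Lagrange equation for the energy $\E$ at fixed momentum $\Q$, where
$$\E(u)=-\frac12\int_\R uLu\dd x-\int_\R N(u)\dd x,\qquad \Q(u)=\frac12\int_\R u^2\dd x.$$
Balancing dispersion against nonlinearity suggests that a wave with small momentum $\mu$ has height of order $\mu^\alpha$, width of order $\mu^{-\beta}$ and speed $m(0)+\bigO(\mu^\gamma)$, where
$$\alpha=\frac{2j_\star}{4j_\star+1-p},\qquad \beta=2\alpha-1,\qquad \gamma=(p-1)\alpha=2j_\star\beta.$$
The main theorem of \cite{EGW} (Theorem 1.2 there) states that, for small $\mu$, the energy has minimisers in
$$U_\mu=\{u\in H^1(\R):\|u\|_1<R,\ \Q(u)=\mu\},$$
where $\|\cdot\|_s$ is the norm of $H^s(\R)$. It also states that minimising sequences with $\sup_j\|u_j\|_1<R$ are precompact up to translations in $H^s(\R)$ for $s<1$. We replace $U_\mu$ by
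$$B_{r,\mu}=\{u\in L^2(\R):\|u\|_\infty\le r,\ \Q(u)=\mu\}$$
and impose no condition on the minimising sequences.

\begin{theorem}[Existence]\label{thm:existence}
Suppose that $r>0$ satisfies
\begin{equation}\label{eq:rcond}
N(x)<\tfrac12m(0)x^2,\qquad 0<|x|\le r.
\end{equation}
For all sufficiently small $\mu>0$ one has the following.
\begin{itemize}
\item[(i)] The functional $\E$ attains its infimum over $B_{r,\mu}$. Every member $u$ of the set $D_\mu$ of minimisers solves \eqref{eq:steady} with some $\nu>m(0)$ and satisfies $\|u\|_1^2\le c\mu$.
\item[(ii)] Every minimising sequence for $\E$ over $B_{r,\mu}$ has a subsequence which, after translations, converges in $L^2(\R)$ to a member of $D_\mu$.
\end{itemize}
\end{theorem}

For fixed $R$ and $r$ and small $\mu$ one has $D_\mu\subset U_\mu\subset B_{r,\mu}$, because $\|u\|_\infty^2\le\|u\|_0\|u\|_1$. Hence $D_\mu$ is the set of waves found in \cite{EGW}. By interpolation, Theorem \ref{thm:existence} contains the main theorem of that paper and removes its hypothesis on minimising sequences. Condition \eqref{eq:rcond} is optimal apart from the case of equality. For the Whitham equation it reads $r<\frac32$, and the waves fail to be minimisers for every $r\ge\frac32$ (Remark \ref{rem:sharp}).

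To discuss stability for all time we must continue solutions past breaking. We do so by means of the equation
\begin{equation}\label{eq:viscous}
u_t+(Lu+n(u))_x=\eps u_{xx},\qquad \eps\in[0,1].
\end{equation}
Let $J$ be $[0,T]$ or $[0,\infty)$, and call a solution of \eqref{eq:viscous} \emph{strong} if it lies in $C(J,H^1(\R))$. A distributional solution $u:J\to L^2(\R)$ of \eqref{eq:main} is \emph{admissible}, with initial datum $u_0$, if there are strong solutions $u_j$ of \eqref{eq:viscous} with $\eps=\eps_j\to0$ such that
\begin{equation}\label{eq:admissible}
\|u_j(0)-u_0\|_0\to0,\qquad \limsup_{j\to\infty}\|u_j(0)\|_\infty\le\|u_0\|_\infty,\qquad u_j(t)\rightharpoonup u(t)\ \mbox{ in }L^2(\R),\ t\in J.
\end{equation}
The second condition is void when $u_0$ is unbounded. Since $\eps_j=0$ is allowed, every solution of \eqref{eq:main} in $C(J,H^1(\R))$ is admissible. Distances below are measured in $L^2(\R)$.

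\begin{theorem}[Unconditional stability]\label{thm:stability}
There are constants $r_\star,\mu_\star>0$ with the following properties.
\begin{itemize}
\item[(i)] Each $u_0$ with $\|u_0\|_\infty\le r_\star$ and $\Q(u_0)<\mu_\star$ is the initial datum of an admissible solution on $[0,\infty)$. All admissible solutions with this datum satisfy $|u|\le3r_\star$.
\item[(ii)] For each $\mu\in(0,\mu_\star)$ and $\eta>0$ there exists $\omega>0$ such that every admissible solution with $\|u_0\|_\infty\le r_\star$ and $\dist(u_0,D_\mu)<\omega$ satisfies
$$\sup_{t\in J}\dist(u(t),D_\mu)\le\eta.$$
\end{itemize}
\end{theorem}

For a quadratic nonlinearity no pointwise bound on the data is needed, and the stability estimate is linear.

\begin{theorem}[Quadratic nonlinearity]\label{thm:quadratic}
Suppose that (A1) holds and $n(u)=u^2$, and put $\theta=\sigma/(4+\sigma)$.
\begin{itemize}
\item[(i)] Each $u_0\in L^2(\R)$ is the initial datum of an admissible solution on $[0,\infty)$. All admissible solutions satisfy
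\begin{align}
\|u(t)\|_\infty&\le c\Big(t^{-\frac13}\|u_0\|_0^{\frac23}+\|u_0\|_0^{\frac{2\sigma}{1+2\sigma}}\Big),&&t>0,\label{eq:height}\\
u(t,y)-u(t,x)&\le G\,(y-x)^\theta,&&t\ge t_0>0,\label{eq:onesided}
\end{align}
the latter for almost all $x<y$, where $G$ depends only on $K$, $t_0$ and an upper bound for $\|u_0\|_0$.
\item[(ii)] Let $\varphi\in H^1(\R)\setminus\{0\}$ solve \eqref{eq:steady} with $2\sup\varphi<\nu$. Suppose that $\HH=\nu-L-2\varphi$ satisfies
\begin{equation}\label{eq:coercive}
\langle\HH z,z\rangle\ge c_0\|z\|_0^2\qquad\mbox{whenever }\langle z,\varphi\rangle=\langle z,\varphi'\rangle=0
\end{equation}
for some $c_0>0$. Then there are $\omega_\varphi,C_\varphi>0$ such that every admissible solution with $\|u_0-\varphi\|_0<\omega_\varphi$ satisfies
\begin{equation}\label{eq:orbital}
\sup_{t\in J}\,\inf_{y\in\R}\|u(t)-\varphi(\cdot-y)\|_0\le C_\varphi\|u_0-\varphi\|_0.
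\end{equation}
\item[(iii)] For the Whitham equation and all sufficiently small $\mu$, the set $D_\mu$ consists of the translates of a single wave $\varphi$. This wave satisfies the hypotheses of (ii).
\end{itemize}
\end{theorem}

Global entropy solutions for a quadratic nonlinearity are known when $L\partial_x$ is bounded on $L^2(\R)$ in several cases: see Bressan \& Nguyen \cite{BressanNguyen} for the Burgers--Hilbert equation, Grunert \& Nguyen \cite{GrunertNguyen} for the Burgers--Poisson equation, and M{\ae}hlen \& Xue \cite{MaehlenXue} for kernels with $K'\in L^1(\R)$. The last paper contains estimates of the form \eqref{eq:height} and \eqref{eq:onesided} and is the closest predecessor of part (i). In the Whitham equation $L\partial_x$ has order $\frac12$, and the existence of global weak solutions was posed as a question by Saut \& Wang \cite[Section 8]{SautWang}. Estimate \eqref{eq:onesided} is an entropy condition of Oleinik's type, since it permits only downward jumps.

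Theorem \ref{thm:existence} is proved in Section \ref{sec:min}. We truncate the nonlinearity, as is done in other ways in \cite{Hildrum,AES}, and minimise over a whole sphere in $L^2(\R)$. Strict subadditivity in the sense of Lions \cite{Lions} follows from the energy bound alone. Local compactness comes from the convexity of $\frac12\nu x^2-N(x)$ near the origin, a property also exploited in \cite{AES}.

The same convexity drives the stability theory. A shock of small height dissipates both $\Q$ and $\E+\frac12m(0)\Q$, and $D_\mu$ minimises the second functional subject to $\Q\le\mu$. What is needed is therefore a pointwise bound which is uniform in $t$ and $\eps$, and this is the main difficulty because $L\partial_x$ may have any order below one. The bound is established in Section \ref{sec:amplitude}. After one integration in $x$, equation \eqref{eq:main} becomes a Hamilton--Jacobi equation in which the dispersion appears as the H\"older continuous potential $Lu$. Over short times, integrals of $u$ over short intervals are thus close to those of a solution of the local conservation law. This observation feeds an iteration of De Giorgi's type (compare Silvestre \cite{Silvestre} for local conservation laws).

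Section \ref{sec:global} contains the limit $\eps\to0$ and the proofs of Theorems \ref{thm:stability} and \ref{thm:quadratic}(i). The rest of Theorem \ref{thm:quadratic} is proved in Section \ref{sec:consequences} by adapting the energy--momentum method of Grillakis, Shatah \& Strauss \cite{GSS} to dissipative solutions. The idea of closing that method by bounding the supremum of the perturbation in terms of its $L^2(\R)$-norm was used by Li, Liu \& Wu \cite{LiLiuWu} for the Degasperis--Procesi equation. We also show there that the variational characterisation cannot extend to all amplitudes: Whitham waves near the highest one are not even local minimisers.

We do not determine the largest amplitude for which \eqref{eq:coercive} holds. Nor do we prove that admissible solutions are unique after breaking; our theorems apply to each of them.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Functional-analytic setting}

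All functions are real-valued. We write $\hat u$ for the unitary Fourier transform and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R)$.

\begin{proposition}\label{prop:interp}
Suppose that $f\in L^2(\R)$ satisfies $f(y)-f(x)\le G(y-x)^\theta$ for almost all $x<y$, where $G,\theta>0$. Then
$$\|f\|_\infty\le\ell^{-\frac12}\|f\|_0+G\ell^\theta,\qquad \ell>0,$$
and in particular $\|f\|_\infty\le2G^{1/(1+2\theta)}\|f\|_0^{2\theta/(1+2\theta)}$.
\end{proposition}
\begin{proof}
Average the hypothesis over $x\in(y-\ell,y)$ to bound $f(y)$ from above, and over $y\in(x,x+\ell)$ to bound $f(x)$ from below. Then choose $\ell$ so that the two terms agree.
\end{proof}

\begin{proposition}\label{prop:L}\leavevmode
\begin{itemize}
\item[(i)] One has $|m(k)|\le c(1+|k|)^{-\sigma}$, so that $L:H^s(\R)\to H^{s+\sigma}(\R)$ is bounded.
\item[(ii)] One has $|Lu(x)-Lu(y)|\le c_K\|u\|_\infty|x-y|^\sigma$.
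\item[(iii)] One has $\|Lu\|_\infty\le c\|u\|_\infty^{1/(1+2\sigma)}\|u\|_0^{2\sigma/(1+2\sigma)}$.
\end{itemize}
\end{proposition}
\begin{proof}
Assumption (A1) gives $|e^{\mathrm{i}kh}-1||m(k)|\le c_K|h|^\sigma$, and (i) follows on taking $h=\pi/k$. Part (ii) is immediate from (A1), and (iii) follows from (ii) and Proposition \ref{prop:interp}.
\end{proof}

\subsection*{The viscous problem}

For $\eps>0$ the usual theory of semilinear heat equations applies to \eqref{eq:viscous}. On sets where $\|u\|_\infty$ is bounded, the flux $F(u)=Lu+n(u)$ is Lipschitz continuous in $L^2(\R)$ and satisfies $\|F(u)\|_1\le c\|u\|_1$. For small $T$, Duhamel's formula therefore defines a contraction on a ball in $L^\infty(0,T;H^1(\R))$ equipped with the metric of $L^\infty(0,T;L^2(\R))$. Each datum in $H^1(\R)$ thus yields a strong solution, which by Gronwall's inequality continues for as long as $\|u(t)\|_\infty$ is bounded. For $t>0$ it is continuous with values in $H^s(\R)$ for all $s<2$, so that $u_x$ is continuous there.

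\begin{proposition}\label{prop:energy}
Let $u$ be a strong solution of \eqref{eq:viscous} with $\eps\in[0,1]$.
\begin{itemize}
\item[(i)] The function $\Q(u(t))$ is nonincreasing.
\item[(ii)] If $n'(u)\le\nu-\kappa$ on $[t_1,t_2]\times\R$ for some $\nu\in\R$ and $\kappa>0$, then
$$(\E+\nu\Q)(u(t_2))\le(\E+\nu\Q)(u(t_1))+c_\kappa\eps(t_2-t_1)\Q(u(t_1)).$$
\item[(iii)] If $n\in C^2(\R)$ and $\bar u$ is a strong solution of \eqref{eq:main} with $\bar u_x$ bounded, then
$$\frac{\mathrm d}{\mathrm dt}\|u-\bar u\|_0^2\le\sup|n''|\,\|\bar u_x\|_\infty\|u-\bar u\|_0^2+\frac\eps2\|\bar u_x\|_0^2,$$
the supremum being taken over an interval containing the values of $u$ and $\bar u$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $F(u)_x$ is locally bounded in time with values in $L^2(\R)$, both $u_t$ and $\eps u_{xx}$ lie in $L^2_\mathrm{loc}(J,L^2(\R))$. The following calculations are therefore valid for almost all $t$.

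Part (i) follows from $\frac{\mathrm d}{\mathrm dt}\Q(u)=-\eps\|u_x\|_0^2$. Furthermore $\frac{\mathrm d}{\mathrm dt}\E(u)=-\langle F(u),u_t\rangle=\eps\langle F(u)_x,u_x\rangle$, so that
$$\frac{\mathrm d}{\mathrm dt}(\E+\nu\Q)(u)=\eps\int_\R\big(u_xLu_x-(\nu-n'(u))u_x^2\big)\dd x\le\eps\int_\R k^2(m(k)-\kappa)|\hat u|^2\dd k.$$
This gives (ii), because $k^2(m(k)-\kappa)$ is bounded above.

For (iii) put $w=u-\bar u$. The $x$-derivative of $N(u)-N(\bar u)-n(\bar u)w$ has integral zero, whence
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_0^2&=\int_\R(n(u)-n(\bar u))w_x\dd x-\eps\langle w_x,u_x\rangle\\
&=-\int_\R\bar u_x\big(n(u)-n(\bar u)-n'(\bar u)w\big)\dd x-\eps\|w_x\|_0^2-\eps\langle w_x,\bar u_x\rangle.
\end{align*}
Now apply Taylor's theorem and Young's inequality.
\end{proof}

\subsection*{Additional notation}

The letter $c$ stands for a positive constant which may change from line to line and does not depend on $\mu$ or $\eps$. The number $\mu_\star$ is reduced finitely many times. We fix a smooth, even, nonnegative mollifier $\phi$ supported in $[-1,1]$ and write $\phi_\zeta=\zeta^{-1}\phi(\cdot/\zeta)$.

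\section{The minimisation problem}\label{sec:min}

\subsection*{The truncation argument}

Assumption (A3) shows that $n'(x)\to0$ and $n'(x)/n'(x/2)\to2^{p-1}$ as $x\to0$. All sufficiently small $\rho\in(0,1]$ therefore satisfy
\begin{equation}\label{eq:rho}
|n'|\le\tfrac14m(0)\mbox{ on }[-\rho,\rho],\qquad n\mbox{ is affine on neither }[\tfrac\rho2,\rho]\mbox{ nor }[-\rho,-\tfrac\rho2].
\end{equation}
The value of $\rho$ is fixed in Lemma \ref{lem:near}. Until then the constants $c$ and $I_\star$ are independent of $\rho$, while $\mu_\star$ may depend on it.

Let $\tilde n$ be the continuous function which equals $n$ on $[-\rho,\rho]$ and is constant on each side of this interval. Let $\tilde N$ be its primitive with $\tilde N(0)=0$, and define $\Et$ by replacing $N$ with $\tilde N$ in $\E$. Since $\tilde n$ is Lipschitz continuous, $\Et\in C^1(L^2(\R),\R)$. The quantity
$$I_\mu=\inf\{\Et(u):u\in L^2(\R),\ \Q(u)=\mu\}$$
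satisfies $|I_\mu|\le c\mu$, and we may write
\begin{equation}\label{eq:split}
\Et(u)+m(0)\Q(u)=\DD(u)-\int_\R\tilde N(u)\dd x,\qquad \DD(u)=\frac12\int_\R(m(0)-m(k))|\hat u|^2\dd k.
\end{equation}
By (A2) and Proposition \ref{prop:L}(i), the weight $m(0)-m(k)$ lies between two positive multiples of $\min\{k^{2j_\star},1\}$.

The test function in the next lemma is that of \cite{EGW}.

\begin{lemma}\label{lem:test}
There exists $I_\star>0$ such that $I_\mu<-m(0)\mu-I_\star\mu^{1+\gamma}$ for $\mu\in(0,\mu_\star)$.
\end{lemma}
\begin{proof}
Choose $\psi\in C_\mathrm{c}^\infty(\R)$ with $\Q(\psi)=1$ and $c_p\psi\ge0$, and let $u(x)=\lambda^{1/2}\mu^\alpha\psi(\lambda\mu^\beta x)$. Then $\Q(u)=\mu$ and $\DD(u)\le c\lambda^{2j_\star}\mu^{1+\gamma}$, while
$$\int_\R\tilde N(u)\dd x=\mu^{1+\gamma}\left(\frac{\lambda^{(p-1)/2}}{p+1}\int_\R\psi\,n_p(\psi)\dd x+o(1)\right)$$
as $\mu\to0$. The integral on the right is positive and $\frac12(p-1)<2j_\star$, so it suffices to fix a small $\lambda>0$.
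\end{proof}

Decompose $u=u_\lo+u_\hi$, where $\hat u_\lo$ is the restriction of $\hat u$ to $[-1,1]$.

\begin{lemma}\label{lem:near}
Let $\rho$ be sufficiently small and $\mu\in(0,\mu_\star)$. Every $u\in L^2(\R)$ with $\Q(u)=\mu$ and $\Et(u)\le-m(0)\mu-I_\star\mu^{1+\gamma}$ satisfies
$$\|u_\lo\|_\infty\ge c^{-1}\mu^\alpha,\qquad\int_\R\tilde N(u)\dd x\le c\mu^{1+\gamma},\qquad\int_\R\big(u\tilde n(u)-2\tilde N(u)\big)\dd x\ge\tfrac12(p-1)I_\star\mu^{1+\gamma}.$$
In particular $I_\mu=-m(0)\mu+\bigO(\mu^{1+\gamma})$.
\end{lemma}
\begin{proof}
We have $\|u_\lo^{(j_\star)}\|_0^2+\|u_\hi\|_0^2\le c\DD(u)$, so that the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\|u_\lo\|_\infty\le c\mu^{\frac12}(\DD(u)/\mu)^{\frac1{4j_\star}}.
\end{equation}
Put $S(x)=x\tilde n(x)-(p+1)\tilde N(x)$. Considering $|x|\le\rho$ and $|x|>\rho$ separately, one finds that
$$|\tilde N(x)|\le c\min\{|x|^{p+1},\rho^{p-1}x^2\},\qquad|S(x)|\le c\min\{\rho^{-\delta}|x|^{p+1+\delta},\rho^{p-1}x^2\}.$$
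At each point either $|u|\le2|u_\lo|$ or $|u|\le2|u_\hi|$. Using the first bound in each minimum in the former case and the second in the latter, we obtain
\begin{align}
\int_\R|\tilde N(u)|\dd x&\le c\mu\|u_\lo\|_\infty^{p-1}+c\rho^{p-1}\DD(u),\label{eq:Nest}\\
\int_\R|S(u)|\dd x&\le c\rho^{-\delta}\mu\|u_\lo\|_\infty^{p-1+\delta}+c\rho^{p-1}\DD(u).\label{eq:Sest}
\end{align}

By \eqref{eq:split} the hypothesis says that $\DD(u)+I_\star\mu^{1+\gamma}\le\int_\R\tilde N(u)\dd x$. For small $\rho$, inequality \eqref{eq:Nest} therefore yields
$$\tfrac12\DD(u)+I_\star\mu^{1+\gamma}\le c\mu\|u_\lo\|_\infty^{p-1},$$
which proves the first assertion. Inserting \eqref{eq:GN} and using $p-1<4j_\star$, we find that $\DD(u)\le c\mu^{1+\gamma}$ and hence $\|u_\lo\|_\infty\le c\mu^\alpha$. The second assertion now follows from \eqref{eq:Nest}. Finally, \eqref{eq:Sest} shows that
\begin{align*}
\int_\R\big(u\tilde n(u)-2\tilde N(u)\big)\dd x&=\int_\R\big((p-1)\tilde N(u)+S(u)\big)\dd x\\
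&\ge\big((p-1)I_\star-c\rho^{p-1}-c\rho^{-\delta}\mu^{\alpha\delta}\big)\mu^{1+\gamma},
\end{align*}
and we choose first $\rho$ and then $\mu_\star$ sufficiently small.
\end{proof}

\subsection*{Strict subadditivity}

\begin{lemma}\label{lem:sub}
The function $\mu\mapsto I_\mu/\mu$ is continuous and strictly decreasing on $(0,\mu_\star)$. Consequently $I_\mu<I_\lambda+I_{\mu-\lambda}$ for $0<\lambda<\mu<\mu_\star$.
\end{lemma}
\begin{proof}
For $\Q(u)=\mu$ let $h_u(a)=a^{-2}\Et(au)$, so that $a^{-2}I_{a^2\mu}=\inf_uh_u(a)$. The derivative
$$h_u'(a)=-a^{-3}\int_\R\big(au\,\tilde n(au)-2\tilde N(au)\big)\dd x$$
is bounded by $c\mu$ on $[\frac12,2]$ and has Lipschitz constant at most $c\mu$ there. The first fact gives continuity. The second, combined with Lemma \ref{lem:near} along a minimising sequence, gives
$$a^{-2}I_{a^2\mu}\le I_\mu-\tfrac12(p-1)I_\star\mu^{1+\gamma}(a-1)+c\mu(a-1)^2<I_\mu$$
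for all $a>1$ close enough to $1$. On any compact subinterval of $(0,\mu_\star)$ the minimum of $I_\mu/\mu$ is therefore attained only at the right endpoint.
\end{proof}

\subsection*{Compactness}

\begin{lemma}\label{lem:compact}
Let $\mu\in(0,\mu_\star)$, and suppose that $\Q(u_j)\to\mu$ and $\limsup_j\Et(u_j)\le I_\mu$. After translations, a subsequence of $\{u_j\}$ converges in $L^2(\R)$ to a minimiser for $I_\mu$. Every minimiser $u$ satisfies $\|u\|_1^2\le c\mu$ and solves \eqref{eq:steady} with $\nu>m(0)$.
\end{lemma}
\begin{proof}
By normalising and applying Ekeland's principle \cite{Ekeland} on the sphere $\{\Q=\mu\}$, we may change $u_j$ by $o(1)$ in $L^2(\R)$ so that $\Q(u_j)=\mu$, $\Et(u_j)\to I_\mu$ and
$$\|\nu_ju_j-Lu_j-\tilde n(u_j)\|_0\to0,\qquad 2\mu\nu_j:=-2\Et(u_j)+\int_\R\big(u_j\tilde n(u_j)-2\tilde N(u_j)\big)\dd x.$$
The sequence $\{\nu_j\}$ is bounded, and by Lemma \ref{lem:near} a subsequence converges to some $\nu\ge m(0)+I_\star\mu^\gamma$. The same lemma allows us to translate $u_j$ so that $|(u_j)_\lo(0)|\ge c^{-1}\mu^\alpha$. Since $u\mapsto u_\lo(0)$ is a bounded linear functional on $L^2(\R)$, a further subsequence converges weakly to some $u\ne0$.

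By \eqref{eq:rho} the map $x\mapsto\nu x-\tilde n(x)$ has an inverse $\Psi$ with $\Psi(0)=0$ and Lipschitz constant at most $2/m(0)$. Thus $\|u_j-\Psi(Lu_j)\|_0\to0$. Proposition \ref{prop:L}(i) and Rellich's theorem show that $Lu_j\to Lu$ in $L^2_\mathrm{loc}(\R)$, so that $u_j\to u$ in $L^2_\mathrm{loc}(\R)$ and $u=\Psi(Lu)$.

It follows that $\int_\R|u||u_j-u|\dd x\to0$. Because $|\tilde N(a+b)-\tilde N(a)-\tilde N(b)|\le c|a||b|$, we obtain the Brezis--Lieb splitting
$$\Et(u_j)=\Et(u)+\Et(u_j-u)+o(1),\qquad\Q(u_j-u)\to\mu-\lambda,$$
where $\lambda=\Q(u)\in(0,\mu]$. Hence $I_\mu\ge I_\lambda+I_{\mu-\lambda}$, and Lemma \ref{lem:sub} forces $\lambda=\mu$. The convergence is therefore strong and $u$ is a minimiser.

Applied to a constant sequence, the argument shows that every minimiser satisfies $u=\Psi(Lu)$ for some $\nu>m(0)$. Composition with $\Psi$ is bounded on $H^s(\R)$ for $s\in[0,1]$, as one sees by expressing the norm in terms of differences. Thus $\|u\|_s\le c\|u\|_{s-\sigma}$, and finitely many steps give $\|u\|_1^2\le c\mu$. In particular $\|u\|_\infty<\rho$ when $\mu_\star$ is small, so that $\tilde n(u)=n(u)$.
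\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For small $\mu$ the minimisers for $I_\mu$ lie in $B_{r,\mu}$ and satisfy $\E(u)=I_\mu$. Since $N(x)=o(x^2)$ at the origin, \eqref{eq:rcond} provides $\kappa>0$ such that $N(x)\le\frac12(m(0)-2\kappa)x^2$ for $|x|\le r$.

Given $u\in B_{r,\mu}$, let $v=u\mathbf 1_{\{|u|\le\rho\}}$ and $w=u-v$. Then
$$\E(u)=\Et(v)-\int_\R w\,(Lv+\tfrac12Lw)\dd x-\int_\R N(w)\dd x.$$
Here $\|w\|_{L^1(\R)}\le2\Q(w)/\rho$, and Proposition \ref{prop:L}(iii) shows that $\|Lv\|_\infty+\|Lw\|_\infty\to0$ as $\mu\to0$, uniformly over $u$. For small $\mu$ we therefore have
\begin{equation}\label{eq:untruncate}
\E(u)\ge\Et(v)-(m(0)-\kappa)\Q(w).
\end{equation}
Lemmata \ref{lem:test} and \ref{lem:sub} give $\Et(v)\ge(I_\mu/\mu)(\mu-\Q(w))\ge I_\mu+m(0)\Q(w)$, whence
$$\E(u)\ge I_\mu+\kappa\Q(w).$$
The infimum of $\E$ over $B_{r,\mu}$ is thus $I_\mu$, and $D_\mu$ is the set of minimisers for $I_\mu$. Along any minimising sequence $\Q(w_j)\to0$, and \eqref{eq:untruncate} shows that Lemma \ref{lem:compact} applies to $\{v_j\}$.
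\end{proof}

From now on $D_\mu$ denotes the set of minimisers for $I_\mu$, where $\mu\in(0,\mu_\star)$.

\begin{remark}\label{rem:sharp}
Suppose that $N(x_0)>\frac12m(0)x_0^2$ for some $x_0\in[-r,r]$. The function $u=x_0\mathbf 1_{[0,\ell]}$ with $\ell=2\mu/x_0^2$ lies in $B_{r,\mu}$, and by Proposition \ref{prop:L}(iii) and Lemma \ref{lem:near}
$$\E(u)=-2\mu N(x_0)/x_0^2+o(\mu)<I_\mu$$
for small $\mu$. The solitary waves then do not minimise $\E$ over $B_{r,\mu}$. For the Whitham equation the same is true in the borderline case $x_0=r=\frac32$. Indeed $m(k)-|k|^{-1/2}$ is integrable, so that
\begin{equation}\label{eq:kernel}
K(x)=(2\pi|x|)^{-\frac12}+\bigO(1).
\end{equation}
It follows that $\E(u)\le-\mu-c^{-1}\mu^{3/2}$, whereas $I_\mu=-\mu+\bigO(\mu^{5/3})$.
\end{remark}

Shocks dissipate momentum, so we need a form of Lemma \ref{lem:compact} in which the constraint is an inequality.

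\begin{corollary}\label{cor:trap}
For each $\mu\in(0,\mu_\star)$ and $\eta>0$ there exists $\omega_1>0$ such that $\dist(u,D_\mu)<\eta$ whenever
$$\|u\|_\infty\le\rho,\qquad\Q(u)\le\mu+\omega_1,\qquad\E(u)+\tfrac12m(0)\Q(u)\le I_\mu+\tfrac12m(0)\mu+\omega_1.$$
\end{corollary}
\begin{proof}
Otherwise there is a sequence $\{u_j\}$ satisfying these conditions with $\omega_1=1/j$, such that $\dist(u_j,D_\mu)\ge\eta$ and $\Q(u_j)\to\lambda\in[0,\mu]$. Since $\E(u_j)=\Et(u_j)$, we have
$$I_\lambda+\tfrac12m(0)\lambda\le I_\mu+\tfrac12m(0)\mu.$$
The function $I_\lambda/\lambda+\frac12m(0)$ is negative and decreasing, so $I_\lambda+\frac12m(0)\lambda$ is strictly decreasing on $[0,\mu_\star)$. Hence $\lambda=\mu$, and Lemma \ref{lem:compact} yields a contradiction.
\end{proof}

\section{Amplitude estimates}\label{sec:amplitude}

In this section $u$ is a strong solution of \eqref{eq:viscous} with $\eps\in[0,1]$. No constant depends on $\eps$ or on the length of the time interval.

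\subsection*{Comparison with a local conservation law}

Fix a time $t_0$. For small $\zeta>0$ put $u^\zeta=\phi_\zeta*u$ (convolution in $x$), $n^\zeta=\phi_\zeta*n$ and $\eps_\zeta=\eps+\zeta^2$, and let $v=v^\zeta$ solve
\begin{equation}\label{eq:local}
v_t+n^\zeta(v)_x=\eps_\zeta v_{xx},\qquad v(t_0)=u^\zeta(t_0).
\end{equation}
This is a uniformly parabolic problem with smooth flux and data. Its solution is global, lies in $C^1([t_0,\infty),H^s(\R))$ for all $s$, and takes values between $\inf u(t_0)$ and $\sup u(t_0)$.

\begin{lemma}\label{lem:compare}
Suppose that $|u|\le M$ on $[t_0,t_0+\tau]\times\R$ and $|n'|<\Lambda$ on $[-M,M]$. If $d\ge\max\{\Lambda\tau,\sqrt{\eps\tau}\}$ and $0\le x_2-x_1\le2d$, then
$$\limsup_{\zeta\to0}\left|\int_{x_1}^{x_2}(u-v^\zeta)(t_0+\tau,x)\dd x\right|\le5c_KM\tau d^\sigma.$$
\end{lemma}
\begin{proof}
We may take $t_0=0$ and $x_1=-x_2$. Define
$$W(t,x)=\int_0^t\Big\{\big(n^\zeta(v)-\eps_\zeta v_x-\phi_\zeta*n(u)+\eps u_x^\zeta-Lu^\zeta\big)(s,x)+Lu^\zeta(s,0)\Big\}\dd s.$$
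Equations \eqref{eq:viscous} and \eqref{eq:local} show that $W_x=u^\zeta-v$. Hence
$$W_t-\eps_\zeta W_{xx}=n^\zeta(v)-n^\zeta(u^\zeta)-\big(Lu^\zeta(t,x)-Lu^\zeta(t,0)\big)+e,$$
where $e=n^\zeta(u^\zeta)-\phi_\zeta*n(u)-\zeta^2u_x^\zeta$. The number $e_\zeta=\sup|e|$ tends to zero with $\zeta$, because $u$ is uniformly continuous on $[0,\tau]\times\R$ and $|u^\zeta_x|\le cM/\zeta$. For small $\zeta$, Proposition \ref{prop:L}(ii) now gives
\begin{equation}\label{eq:W}
|W_t-\eps_\zeta W_{xx}|\le\Lambda|W_x|+c_KM|x|^\sigma+e_\zeta.
\end{equation}

Consider the barrier
$$\Gamma(t,x)=c_KMd^{\sigma-1}\Big(t\sqrt{x^2+d^2}+\tfrac12\big(\Lambda+\eps_\zeta/d\big)t^2\Big)+(e_\zeta+\zeta)t.$$
The first two derivatives of $\sqrt{x^2+d^2}$ are bounded by $1$ and $1/d$, and $|x|^\sigma\le d^{\sigma-1}\sqrt{x^2+d^2}$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma_t-\eps_\zeta\Gamma_{xx}>\Lambda|\Gamma_x|+c_KM|x|^\sigma+e_\zeta.
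\end{equation}
Since $|W|\le c_\zeta t$, the functions $\pm W-\Gamma$ are nonpositive for $t=0$ and for large $|x|$. At a positive maximum we would have $\pm W_x=\Gamma_x$, $\pm W_t\ge\Gamma_t$ and $\pm W_{xx}\le\Gamma_{xx}$, contrary to \eqref{eq:W} and \eqref{eq:Gamma}. Thus $|W|\le\Gamma$, and
$$|W(\tau,x_2)-W(\tau,x_1)|\le2\Gamma(\tau,d)\le2(\sqrt2+1)c_KM\tau d^\sigma+o(1)$$
as $\zeta\to0$. The result follows because $u^\zeta\to u$ uniformly.
\end{proof}

\subsection*{General nonlinearities}

The next lemma is a one-sided, viscous version of a decay estimate which goes back to Lax \cite{Lax}. It requires convexity or concavity of the flux only at the top of the range of the solution.

\begin{lemma}\label{lem:decay}
Let $f$ be smooth with $|f''|\ge\kappa>0$ on $[k,b]$, where $0<k<b$. Suppose that $v\le b$ lies in $C^1([0,\tau],H^s(\R))$ for all $s$ and solves $v_t+f(v)_x=\eps'v_{xx}$ with $\eps'>0$. If $\int_x^y(v(0,z)-k)\dd z\le A$ for all $x\le y$, then
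$$v(\tau,\cdot)\le k+\sqrt{2A/(\kappa\tau)}.$$
\end{lemma}
\begin{proof}
The reflection $x\mapsto-x$ changes the sign of $f$ and preserves the hypotheses, so we may assume that $f''\ge\kappa$ on $[k,b]$. For $\eta>0$, $t\in[0,\tau]$ and $x\le y$ define
$$\Phi(t,x,y)=\int_x^y(v(t,z)-k)\dd z+\tfrac12\kappa t\,(v(t,x)-k)_+^2-\eta t.$$
It suffices to show that $\Phi\le A$, since we may then take $y=x$ and let $\eta\to0$.

Suppose that $\sup\Phi>A\ge0$. Because $k>0$ and $v\to0$ at spatial infinity uniformly in $t$, the supremum is attained at some point $(t,x,y)$, and $t>0$ there. If $x=y$, then $\Phi>0$ requires $v(t,x)>k$, and increasing $y$ would increase $\Phi$. Hence $x<y$, so that $v(t,y)=k$ and $v_x(t,y)\le0$. Evaluating $v$ and its derivatives at $(t,x)$ and writing $w=v-k$, we obtain
\begin{align}
0=\Phi_x&=-w+\kappa tw_+v_x,\label{eq:Phix}\\
0\le\Phi_t&\le f(v)-f(k)-\eps'v_x+\tfrac12\kappa w_+^2+\kappa tw_+\big(\eps'v_{xx}-f'(v)v_x\big)-\eta.\label{eq:Phit}
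\end{align}
Equation \eqref{eq:Phix} excludes $w<0$.

If $w=0$, the nonnegative second term in $\Phi$ vanishes at the maximum. The integral term then has a local maximum in $x$, so that $v_x\ge0$, and \eqref{eq:Phit} gives $0\le-\eta$.

If $w>0$, then $\kappa tv_x=1$ by \eqref{eq:Phix}, and $0\ge\Phi_{xx}=\kappa twv_{xx}$. Now \eqref{eq:Phit} and Taylor's theorem give
$$0\le f(v)-f(k)-wf'(v)+\tfrac12\kappa w^2-\eta\le-\eta.$$
Both cases are impossible.
\end{proof}

\begin{theorem}[Amplitude bound]\label{thm:amplitude}
There exists $\mu_0>0$ such that every strong solution of \eqref{eq:viscous} with $\|u(0)\|_\infty\le\rho/2$ and $\Q(u(0))\le\mu_0$ satisfies $|u|\le\rho$ for as long as it exists.
\end{theorem}
\begin{proof}
By \eqref{eq:rho} there are nondegenerate intervals $[a,b],[a',b']\subset(\rho/2,\rho)$ and a number $\kappa>0$ such that $|n''|>\kappa$ on $[a,b]\cup[-b',-a']$. Suppose that $-b'\le u\le b$ on $[0,T]\times\R$. We show that then $u\le\frac12(a+b)$ there, provided that $\mu_0$ is small. The same argument applied to $-u$ gives $u\ge-\frac12(a'+b')$, and the theorem follows from the continuity of $u(t)$ in $L^\infty(\R)$.

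For $k\in[a,b]$ define the nonnegative, nonincreasing function
$$A(k)=\sup_{t\in[0,T]}\ \sup_{x\le y}\int_x^y(u(t,z)-k)\dd z.$$
Since $u-k\le u^2/(4k)$ and $\Q(u(t))$ is nonincreasing, we have $A(k)\le\mu_0/(2a)$, which we may assume to be at most $1$. We claim that
\begin{equation}\label{eq:recursion}
A(k+\lambda)\le c\lambda^{-4}A(k)^{1+\frac\sigma2},\qquad a\le k<k+\lambda\le b.
\end{equation}
This is trivial if $A(k)=0$. Otherwise put
$$\tau=\frac{2A(k)}{\kappa\lambda^2},\qquad d=\max\Big\{m(0)\tau,\sqrt\tau,\frac{A(k)}\lambda\Big\}\le c\lambda^{-2}A(k)^{\frac12},$$
and take $t\in(0,T]$ and $x\le y$. (The time $t=0$ contributes nothing, since $u(0)<a$.) If $y-x\ge A(k)/\lambda$, then
$$\int_x^y(u(t,z)-k-\lambda)\dd z\le A(k)-\lambda(y-x)\le0.$$

If $y-x<A(k)/\lambda$, let $v^\zeta$ solve \eqref{eq:local} with $t_0=\max\{t-\tau,0\}$. Then $v^\zeta(t,\cdot)\le k+\lambda$ for small $\zeta$. When $t_0=0$ this holds because $v^\zeta\le\rho/2$. When $t_0=t-\tau$ it follows from Lemma \ref{lem:decay}, because $|(n^\zeta)''|\ge\kappa$ on $[a,b]$ and mollification preserves the bound $A(k)$ for the integrals of $u(t_0)-k$. Lemma \ref{lem:compare} with $M=\rho$ and $\Lambda=m(0)$ therefore gives
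$$\int_x^y(u(t,z)-k-\lambda)\dd z\le\limsup_{\zeta\to0}\int_x^y(u-v^\zeta)(t,z)\dd z\le5c_K\rho\,\tau d^\sigma,$$
and \eqref{eq:recursion} follows since $\lambda\le1$.

Now set $A_i=A\big(a+\frac12(1-2^{-i})(b-a)\big)$, so that $A_{i+1}\le c_1 16^iA_i^{1+\sigma/2}$ for a fixed constant $c_1$. Choose $\mu_0$ so small that $c_1A_0^{\sigma/2}\le16^{-2/\sigma}$. By induction $A_i\le16^{-2i/\sigma}A_0$. Hence $A(\frac12(a+b))=0$, which means that $u\le\frac12(a+b)$.
\end{proof}

\subsection*{The quadratic nonlinearity}

In this subsection $n(u)=u^2$ and $\theta=\sigma/(4+\sigma)$, so that $\frac12(1-\theta)\sigma=2\theta$. The flux $n^\zeta$ differs from $n$ by a constant. The maximum principle for $v^\zeta_x$ therefore yields Oleinik's inequality $v_x^\zeta\le1/(2(t-t_0))$.

\begin{lemma}\label{lem:holder}
There is a constant $c_2\ge2$ with the following property. Suppose that $0<h\le M^{1/\sigma}$, $\eps\le M^{1+1/\sigma}$ and $|u|\le M$ on $[t-h/M,t]\times\R$. Then
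$$u(t,y)-u(t,x)\le c_2M\Big(\frac{y-x}h\Big)^\theta,\qquad x<y.$$
\end{lemma}
\begin{proof}
Only the case $y-x\le h$ needs proof. Denote the mean of $u(t)$ over an interval $Y$ by $u_Y$. Let $Y_-$ and $Y_+$ be adjacent intervals of length $qh$, where $q\in(0,1]$ and $Y_-$ lies on the left. Put
$$\tau=q^{1-\theta}h/M,\qquad\Lambda=3M,\qquad d=3q^{\frac12(1-\theta)}M^{1/\sigma}.$$
The hypotheses imply that $d\ge\max\{\Lambda\tau,\sqrt{\eps\tau},qh\}$. Oleinik's inequality and Lemma \ref{lem:compare} with $t_0=t-\tau$ give
\begin{equation}\label{eq:means}
u_{Y_+}-u_{Y_-}\le\frac{qh}{2\tau}+\frac{10c_KM\tau d^\sigma}{qh}\le cMq^\theta.
\end{equation}

Let $Y_i=[y-2^{-i}(y-x),y]$. Applying \eqref{eq:means} to the two halves of $Y_i$, we find that $u_{Y_{i+1}}-u_{Y_i}\le cM2^{-i\theta}((y-x)/h)^\theta$. Summation shows that $u(t,y)-u_{Y_0}\le cM((y-x)/h)^\theta$. Intervals shrinking to $x$ give the same bound for $u_{Y_0}-u(t,x)$.
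\end{proof}

\begin{theorem}\label{thm:height}
There is a constant $C$ such that every strong solution of \eqref{eq:viscous} with $\|u(0)\|_0=X>0$ satisfies
$$\|u(t)\|_\infty<H(t):=C\Big(t^{-\frac13}X^{\frac23}+X^{\frac{2\sigma}{1+2\sigma}}\Big)+\eps^{\frac\sigma{1+\sigma}},\qquad t>0.$$
It also satisfies \eqref{eq:onesided}, with $G$ depending only on $K$, $t_0$ and an upper bound for $X$.
\end{theorem}
\begin{proof}
The inequality holds for small $t$. Suppose that it first fails at time $t$, and put $M=2H(t)$. Since $H(t/2)\le M$, we have $|u|\le M$ on $[t/2,t]\times\R$, and clearly $\eps\le M^{1+1/\sigma}$. Fix $q\in(0,1)$ with $c_2q^\theta\le\frac18$, and let $\ell=64X^2/M^2$ and $h=\ell/q$. Because $M^3\ge C^3X^2/t$ and $M^{2+1/\sigma}\ge C^{2+1/\sigma}X^2$, we have $h/M\le t/2$ and $h\le M^{1/\sigma}$ when $C$ is large. Lemma \ref{lem:holder} and Proposition \ref{prop:interp} now give the contradiction
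$$\tfrac12M=\|u(t)\|_\infty\le\ell^{-\frac12}X+c_2Mq^\theta\le\tfrac14M.$$
The second assertion follows from Lemma \ref{lem:holder} with $h=1$ and $M=\max\{1,2/t_0,H(t_0/2)\}$.
\end{proof}

\section{Global existence and stability}\label{sec:global}

Throughout this section $\{u_j\}$ is a sequence of strong solutions of \eqref{eq:viscous} with $\eps_j\to0$ and $u_j(0)\to u_0$ in $L^2(\R)$. We suppose that either $|u_j|\le\rho$ or $n(u)=u^2$. In both cases $u_j(t)$ is bounded in $L^2(\R)$ and $n(u_j(t))$ is bounded in $H^{-1}(\R)$, so that
\begin{equation}\label{eq:equi}
\|u_j(t)-u_j(s)\|_{-2}\le c|t-s|.
\end{equation}
By Theorem \ref{thm:height}, the sequence is in both cases uniformly bounded on $\{t\ge t_0\}$ for each $t_0>0$.

\subsection*{The vanishing-viscosity limit}

\begin{lemma}\label{lem:limit}
Suppose that $\eps_j>0$ and that the $u_j$ are global. There is a distributional solution $u$ of \eqref{eq:main} on $(0,\infty)\times\R$ such that, along a subsequence, $u_j(t)\rightharpoonup u(t)$ in $L^2(\R)$ for every $t\ge0$. Moreover $\|u(t)-u_0\|_0\to0$ as $t\to0$.
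\end{lemma}
\begin{proof}
Estimate \eqref{eq:equi} and a diagonal argument give a subsequence which converges weakly at every time to a weakly continuous function $u$. Since $\|u(t)\|_0\le\|u_0\|_0$, this function is strongly continuous at $t=0$.

For $t>0$ the convergence is also weak-$*$ in $L^\infty(\R)$, so that $Lu_j\to Lu$ pointwise. On $\{t\ge t_0\}$, Proposition \ref{prop:L}(ii) shows that $|Lu_j-\phi_\zeta*Lu_j|\le c\zeta^\sigma$, and by \eqref{eq:equi} the functions $\phi_\zeta*Lu_j$ are Lipschitz continuous in $(t,x)$ uniformly in $j$. The sequence $\{Lu_j\}$ is therefore equicontinuous, and its convergence is locally uniform on $(0,\infty)\times\R$.

The potential
$$P_j(t,x)=\int_0^xu_j(1,y)\dd y-\int_1^t\big(Lu_j+n(u_j)-\eps_j\partial_xu_j\big)(s,x)\dd s$$
satisfies $\partial_xP_j=u_j$ and is a classical solution of
$$\partial_tP_j+n(\partial_xP_j)+Lu_j=\eps_j\partial_x^2P_j,\qquad t>0.$$
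On $\{t\ge t_0\}$ it differs by $\bigO(\eps_j)$ from $\phi_{\eps_j}*P_j$, whose first derivatives are bounded uniformly in $j$. Since $P_j(1,0)=0$, a subsequence converges locally uniformly to a locally Lipschitz function $P$ with $P_x=u$.

If $\psi$ is smooth and $P-\psi$ has a strict local maximum at some point, then $P_j-\psi$ has local maxima converging to that point. At these maxima $\psi_t+n(\psi_x)+Lu_j\le\eps_j\psi_{xx}$, and the reverse inequality holds at minima. Hence $P$ is a viscosity solution of
\begin{equation}\label{eq:HJ}
P_t+n(P_x)+g=0,
\end{equation}
where $g=Lu$ is continuous. A viscosity solution of a first-order equation with continuous Hamiltonian satisfies the equation wherever it is differentiable (Crandall, Evans \& Lions \cite{CEL}). By Rademacher's theorem \eqref{eq:HJ} holds almost everywhere, and its distributional $x$-derivative is \eqref{eq:main}.
\end{proof}

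\begin{proof}[Proof of Theorems \ref{thm:stability}(i) and \ref{thm:quadratic}(i)]
For the former take $r_\star=\rho/3$ and $\mu_\star\le\mu_0$. In either case solve \eqref{eq:viscous} with $\eps_j=1/j$ and $u_j(0)=\phi_{1/j}*u_0$. These solutions are global by Theorem \ref{thm:amplitude} or Theorem \ref{thm:height}, and Lemma \ref{lem:limit} provides an admissible solution. The same two theorems apply, for large $j$, to any sequence as in \eqref{eq:admissible}. Their estimates define closed convex subsets of $L^2(\R)$ and therefore pass to weak limits.
\end{proof}

\begin{remark}
Suppose that $n\in C^2(\R)$. By Proposition \ref{prop:energy}(iii) and Gronwall's inequality, these admissible solutions agree with any strong solution of \eqref{eq:main} with the same datum for as long as its slope is bounded.
\end{remark}

\subsection*{Stability}

Closeness to a translation-invariant set need not survive a weak limit, since the wave could escape to infinity. Estimate \eqref{eq:equi} rules this out.

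\begin{lemma}\label{lem:escape}
Let $D$ consist of all translates of the members of a compact set $D^0\subset L^2(\R)\setminus\{0\}$, and let $\eta_0=\frac13\min_{\varphi\in D^0}\|\varphi\|_{-2}$. Suppose that $\eta\le\eta_0$, that $\dist(u_j(t),D)<\eta$ for $t\in[0,T]$ and all large $j$, and that $u_j(T)\rightharpoonup u(T)$. Then $\dist(u(T),D)\le\eta$.
\end{lemma}
\begin{proof}
The $H^{-2}(\R)$ inner product of $\varphi(\cdot-y)$ and $\psi$ tends to zero as $|y|\to\infty$, uniformly over $\varphi,\psi\in D^0$. Hence there exists $y_0$ such that $\|\varphi(\cdot-y)-\psi\|_{-2}\ge3\eta_0$ for $|y|\ge y_0$.

Choose $\varphi_{j,t}\in D^0$ and $y_j(t)\in\R$ with $\|u_j(t)-\varphi_{j,t}(\cdot-y_j(t))\|_0<\eta$. Then $|y_j(t)-y_i(s)|<y_0$ whenever $\|u_j(t)-u_i(s)\|_{-2}\le\eta_0$. Since $u_j(0)$ converges, $\{y_j(0)\}$ is bounded, and finitely many applications of \eqref{eq:equi} show that $\{y_j(T)\}$ is bounded. A subsequence of $\varphi_{j,T}(\cdot-y_j(T))$ therefore converges strongly to a member of $D$, and the result follows from the weak lower semicontinuity of the norm.
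\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}(ii)]
The set $D^0=\{\varphi\in D_\mu:|\varphi(0)|=\|\varphi\|_\infty\}$ generates $D_\mu$ by translation, and it is compact. Indeed, by Lemma \ref{lem:compact} and interpolation, any sequence in $D^0$ has a subsequence whose translates converge in $L^2(\R)\cap L^\infty(\R)$ to a nonzero function vanishing at infinity, and the normalisation forces the translations to be bounded.

We may assume that $\eta\le\eta_0$. Let $\omega_1<\mu_\star-\mu$ be as in Corollary \ref{cor:trap}, write $\mathcal G=\E+\frac12m(0)\Q$, and let $\{u_j\}$ be as in \eqref{eq:admissible}. The functionals $\Q$ and $\Et$ are Lipschitz continuous on bounded subsets of $L^2(\R)$. If $\omega$ is small, we therefore have
$$\|u_j(0)\|_\infty\le\tfrac12\rho,\qquad\Q(u_j(0))\le\mu+\omega_1,\qquad\mathcal G(u_j(0))\le I_\mu+\tfrac12m(0)\mu+\tfrac12\omega_1$$
for large $j$. Theorem \ref{thm:amplitude} shows that $|u_j|\le\rho$, so that $n'(u_j)\le\frac14m(0)$. For fixed $T\in J$, Proposition \ref{prop:energy} now gives
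$$\Q(u_j(t))\le\mu+\omega_1,\qquad\mathcal G(u_j(t))\le\mathcal G(u_j(0))+c\eps_jT,\qquad t\in[0,T].$$
By Corollary \ref{cor:trap}, $\dist(u_j(t),D_\mu)<\eta$ on $[0,T]$ for large $j$. Lemma \ref{lem:escape} yields $\dist(u(T),D_\mu)\le\eta$, and $\omega$ does not depend on $T$.
\end{proof}

\section{Consequences for the quadratic nonlinearity}\label{sec:consequences}

Let $n(u)=u^2$. If $\varphi\in H^1(\R)$ solves \eqref{eq:steady}, then $\mathcal S=\E+\nu\Q$ satisfies
\begin{equation}\label{eq:taylor}
\mathcal S(\varphi+w)-\mathcal S(\varphi)=\frac12\langle\HH w,w\rangle-\frac13\int_\R w^3\dd x,\qquad w\in L^2(\R)\cap L^\infty(\R).
\end{equation}

\subsection*{Orbital stability}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}(ii)]
Constants in this proof may depend on $\varphi$. Multiplication by $(\nu-2\varphi)^{-1}$ is bounded on $H^s(\R)$ for $s\in[0,1]$. Iterating the identity $\varphi'=(\nu-2\varphi)^{-1}L\varphi'$ therefore shows that $\varphi'\in H^1(\R)\subset L^\infty(\R)$. Since $\HH$ is bounded and $\langle\varphi,\varphi'\rangle=0$, condition \eqref{eq:coercive} implies that
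\begin{equation}\label{eq:coercive2}
\langle\HH w,w\rangle\ge\tfrac12c_0\|w\|_0^2-c\langle w,\varphi\rangle^2\qquad\mbox{whenever }\langle w,\varphi'\rangle=0.
\end{equation}

Let $u$ be a strong solution of \eqref{eq:viscous} on $[0,T]$, and write
$$d(t)=\inf_{y\in\R}\|u(t,\cdot+y)-\varphi\|_0,\qquad\omega^2=\|u(0)-\varphi\|_0^2+\eps(1+T).$$
We claim that $d\le c\omega$ on $[0,T]$ when $\omega$ is small, with constants independent of $T$ and $\eps$. For $t\le1$ this follows from Proposition \ref{prop:energy}(iii) with $\bar u=\varphi(x-\nu t)$.

Suppose that $t\ge1$ and $d\le\eta$ on $[1,t]$, where $\eta<\|\varphi\|_0$ is a small constant. For $s\in[1,t]$ the infimum defining $d(s)$ is attained at some $y$, and $w(s)=u(s,\cdot+y)-\varphi$ is orthogonal to $\varphi'$. By Theorem \ref{thm:height} it satisfies a one-sided H\"older estimate, so that Proposition \ref{prop:interp} gives
$$\|w(s)\|_\infty\le c\eta^{2\theta/(1+2\theta)}.$$
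Put $\kappa=\frac13(\nu-2\sup\varphi)$. For small $\eta$ we then have $2u\le\nu-2\kappa$ on $[1,t]\times\R$, and Proposition \ref{prop:energy}(ii) applies to $\E+(\nu-\kappa)\Q$. Let $\Delta=\Q(u(1))-\Q(u(t))\ge0$. Using \eqref{eq:taylor} at time $1$, we obtain
\begin{equation}\label{eq:upper}
\mathcal S(u(t))-\mathcal S(\varphi)\le\mathcal S(u(1))-\mathcal S(\varphi)-\kappa\Delta+c\eps T\le c\omega^2-\kappa\Delta.
\end{equation}

On the other hand
$$|\langle w(t),\varphi\rangle|=\big|\Q(u(t))-\Q(\varphi)-\tfrac12d(t)^2\big|\le c\omega+\Delta+\tfrac12d(t)^2.$$
For small $\eta$, equations \eqref{eq:taylor} and \eqref{eq:coercive2} therefore give
\begin{equation}\label{eq:lower}
\mathcal S(u(t))-\mathcal S(\varphi)\ge\tfrac18c_0d(t)^2-c\omega^2-c\Delta^2.
\end{equation}
Since $\Delta\le c\eta$, we can fix $\eta$ so small that the last term is at most $\kappa\Delta$ in size. Then \eqref{eq:upper} and \eqref{eq:lower} yield $d(t)\le c\omega$. This is less than $\eta$ for small $\omega$, and the claim follows from the continuity of $d$.

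Finally, let $\{u_j\}$ be as in \eqref{eq:admissible} and fix $T\in J$. The corresponding values of $\omega$ converge to $\|u_0-\varphi\|_0$. The claim and Lemma \ref{lem:escape} with $D^0=\{\varphi\}$ give \eqref{eq:orbital}.
\end{proof}

\begin{remark}
By \eqref{eq:onesided}, \eqref{eq:orbital} and Proposition \ref{prop:interp}, the perturbation is also uniformly small after unit time, even when $u_0$ is unbounded:
$$\inf_{y\in\R}\|u(t)-\varphi(\cdot-y)\|_\infty\le c_\varphi\|u_0-\varphi\|_0^{2\theta/(1+2\theta)},\qquad t\ge1.$$
\end{remark}

\subsection*{Small Whitham waves}

We now specialise to the Whitham equation. For $\varphi\in D_\mu$ with speed $\nu$ write
$$w=\mu^{-\frac23}\varphi(\mu^{-\frac13}\cdot),\qquad\lambda=\mu^{-\frac23}(\nu-1),\qquad a_\mu(k)=\mu^{-\frac23}\big(1-m(\mu^{\frac13}k)\big).$$
Under this scaling $\HH$ becomes $\mu^{2/3}\HH_w$, where $\HH_w=\lambda+a_\mu(-\mathrm i\partial_x)-2w$. Put $\lambda_\KdV=(\frac23)^{1/3}$ and $w_\KdV(x)=(\frac32)^{2/3}\mathrm{sech}^2((\frac32)^{1/3}x)$. We use two known facts.
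\begin{itemize}
\item As $\mu\to0$ one has $\lambda\to\lambda_\KdV$ and, after translation, $\|w-w_\KdV\|_1\to0$, uniformly over $D_\mu$ \cite[Theorem 6.3 and Lemma 6.5]{EGW}.
\item The form $\int_\R\big(\frac16(z')^2+(\lambda_\KdV-2w_\KdV)z^2\big)\dd x$ is positive for every nonzero $z\in H^1(\R)$ which is orthogonal in $L^2(\R)$ to $w_\KdV$ and $w_\KdV'$ (Bona, Souganidis \& Strauss \cite{BSS}).
\end{itemize}
Spectral information closely related to the next lemma was obtained in \cite{StefanovWright}.

\begin{lemma}\label{lem:smallcoercive}
There exists $c_3>0$ such that, for all small $\mu$ and all $\varphi\in D_\mu$,
$$\langle\HH_wz,z\rangle\ge c_3\|z\|_0^2\qquad\mbox{whenever }\langle z,w'\rangle=0,\quad|\langle z,w\rangle|\le c_3\|z\|_0.$$
\end{lemma}
\begin{proof}
Otherwise there are $\mu_i\to0$, scaled minimisers $w_i\to w_\KdV$ in $H^1(\R)$, and functions $z_i\rightharpoonup z$ in $L^2(\R)$ with
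$$\|z_i\|_0=1,\qquad\langle z_i,w_i'\rangle=0,\qquad\langle z_i,w_i\rangle\to0,\qquad\limsup_{i\to\infty}\langle\HH_{w_i}z_i,z_i\rangle\le0.$$
The limit $z$ is orthogonal to $w_\KdV$ and $w_\KdV'$, and $\int_\R a_{\mu_i}|\hat z_i|^2\dd k$ is bounded. Since $a_\mu(k)\ge c^{-1}\min\{k^2,\mu^{-2/3}\}$, we have $\limsup_i\int_{|k|>k_0}|\hat z_i|^2\dd k\le ck_0^{-2}$ for all $k_0>0$. Hence $z_i\to z$ in $L^2_\mathrm{loc}(\R)$ and $\int_\R w_iz_i^2\dd x\to\int_\R w_\KdV z^2\dd x$.

Because $a_\mu\ge0$ and $a_\mu(k)\to\frac16k^2$ locally uniformly, weak lower semicontinuity shows that $z\in H^1(\R)$ and
$$\lambda_\KdV+\int_\R\big(\tfrac16(z')^2-2w_\KdV z^2\big)\dd x\le0.$$
Thus $z\ne0$. As $\|z\|_0\le1$, this contradicts the second fact above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}(iii)]
For small $\mu$ each $\varphi\in D_\mu$ satisfies $2\sup\varphi<1<\nu$, and Lemma \ref{lem:smallcoercive} gives \eqref{eq:coercive}.

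To prove uniqueness, let $w_1$ and $w_2$ be the scalings of two members of $D_\mu$, with $w_2$ translated so that the $L^2(\R)$-norm of $z=w_2-w_1$ is minimal. Then $\langle z,w_1'\rangle=0$. As $\mu\to0$ we have $\|z\|_0=o(1)$ and $\|z\|_1=\bigO(1)$, so that $\|z\|_\infty=o(1)$. Equality of the momenta gives $\langle z,w_1\rangle=-\frac12\|z\|_0^2$, and Lemma \ref{lem:smallcoercive} therefore applies to $z$. The energies are also equal, so \eqref{eq:taylor} yields
$$0=\frac12\langle\HH_{w_1}z,z\rangle-\frac13\int_\R z^3\dd x\ge\big(\tfrac12c_3-\tfrac13\|z\|_\infty\big)\|z\|_0^2.$$
Hence $z=0$ for small $\mu$.
\end{proof}

\subsection*{Waves near the highest wave}

The branch of Whitham solitary waves constructed in \cite{TWW} accumulates, locally uniformly, at a highest wave $\varphi_\infty$ with speed $\nu_\infty=2\varphi_\infty(0)$. Ehrnstr\"om, M{\ae}hlen \& Varholm \cite{EMV} proved that
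\begin{equation}\label{eq:cusp}
\nu_\infty-2\varphi_\infty(x)=\big(\sqrt{\pi/2}+o(1)\big)|x|^{\frac12},\qquad x\to0.
\end{equation}
Our last result shows that neither the minimising property nor \eqref{eq:coercive} persists along the whole branch. It is an analogue of a theorem of Plotnikov \cite{Plotnikov} for water waves; see Carter \cite{Carter} for related computations in the periodic case.

\begin{proposition}
Let $\varphi_i\in H^1(\R)$ be Whitham solitary waves with speeds $\nu_i\to\nu_\infty$ and $\varphi_i\to\varphi_\infty$ locally uniformly. The Morse index of $\HH_i=\nu_i-L-2\varphi_i$ tends to infinity. For large $i$ the wave $\varphi_i$ is not a local minimiser of $\E$ in $H^1(\R)$ at fixed $\Q$.
\end{proposition}
\begin{proof}
Let $\HH_\infty=\nu_\infty-L-2\varphi_\infty$ and $z_\ell=\ell^{-3/4}\mathbf 1_{[-\ell,\ell]}$. By \eqref{eq:kernel} and \eqref{eq:cusp},
$$\lim_{\ell\to0}\langle\HH_\infty z_\ell,z_\ell\rangle=\frac43\sqrt{\frac\pi2}-\frac{16}{3\sqrt\pi}<-1.$$
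For fixed $\ell$ the function $\HH_\infty z_\ell$ is bounded, while $\|z_{\ell'}\|_{L^1(\R)}\to0$ as $\ell'\to0$. Given $q\in\N$, we can thus choose $\ell_1\gg\dots\gg\ell_q$ so that $\HH_\infty$ is negative definite on the span of $z_{\ell_1},\dots,z_{\ell_q}$. By density it is negative definite on a $q$-dimensional subspace of $C_\mathrm{c}^\infty(\R)$, and so is $\HH_i$ for large $i$.

For $q\ge3$ this subspace contains a nonzero $z$ orthogonal to $\varphi_i$ and $\varphi_i'$, so that \eqref{eq:coercive} fails. Rescaling $\varphi_i+sz$ to have momentum $\Q(\varphi_i)$ changes it by $\bigO(s^2)$. By \eqref{eq:taylor} the energy of the resulting function is $\E(\varphi_i)+\frac12s^2\langle\HH_iz,z\rangle+\bigO(s^3)$, which is less than $\E(\varphi_i)$ for small $s\ne0$.
\end{proof}

\section*{Appendix}

The hypotheses of \cite{EGW} on the maximum of $m$ and on $n$ plainly imply (A2) and (A3). The remaining hypothesis there is that $m$ is smooth with $|m^{(l)}(k)|\le C_l(1+|k|)^{m_0-l}$ for all $l\ge0$, where $m_0<0$. We check that it implies (A1) for every $\sigma\in(0,1)$ with $\sigma\le|m_0|$.

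Let $\{\chi_i\}_{i\ge0}$ be a smooth dyadic partition of unity, and let $K_i$ be the kernel with symbol $\chi_im$. The functions $2^{i\sigma}(\chi_im)(2^i\cdot)$ are supported in a fixed interval and bounded in $C^2(\R)$. Two integrations by parts give
$$|K_i(x)|+2^{-i}|K_i'(x)|\le c\,2^{i(1-\sigma)}(1+2^i|x|)^{-2}.$$
Hence $K=\sum_iK_i$ converges in $L^1(\R)$, and
$$\|K(\cdot+h)-K\|_{L^1(\R)}\le c\sum_{i\ge0}2^{-i\sigma}\min\{1,2^i|h|\}\le c|h|^\sigma.$$

\end{document}
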